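# A one-page proof of the volume growth criterion for stochastic completeness of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weighted graph is stochastically complete if its balls in a weakly adapted metric are finite and satisfy Grigor'yan's condition $\int^\infty r\,dr/\log\mu(B_r)=\infty$. We prove this by summing the Laplacian over the level sets of one explicit function. The estimates needed are $4ab\le(a+b)^2$, the tangent line inequality for a concave function, and the comparison of a harmonic sum with a logarithm. The same argument gives the recent capacity criterion for graphs and an explicit lower bound for mean exit times.

## 1. The theorem and its known proofs

A *weighted graph* consists of a countable set $V$, a measure $\mu:V\to(0,\infty)$, and a symmetric weight $\omega:V\times V\to[0,\infty)$ with $\omega(x,x)=0$ and $\sum_y\omega(x,y)<\infty$. For bounded $u$, put

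$$
Lu(x)=\frac1{\mu(x)}\sum_y\omega(x,y)\bigl(u(y)-u(x)\bigr).
$$

Thus $L=-\Delta$ in the notation of [8]. Close the form

$$
\mathcal E(\eta,\eta)=\frac12\sum_{x,y}\omega(x,y)\bigl(\eta(x)-\eta(y)\bigr)^2
$$

in $\ell^2(V,\mu)$, starting from the finitely supported functions. Let $P_t$ be its semigroup, extended to bounded functions by monotone limits. The graph is *stochastically complete* if $P_t1=1$ for all $t>0$.

A pseudometric $d$ on $V$ is *weakly adapted* if, for some $c_0>0$,

$$
\sum_y\omega(x,y)\min\{d(x,y),c_0\}^2\le\mu(x)\qquad\text{for all }x\in V. \tag{1}
$$

Write $B(x,r)=\{y:d(x,y)\le r\}$ and $a_+=\max\{a,0\}$.

**Theorem 1.** *Let $d$ be a weakly adapted pseudometric whose balls are finite. If, for some $x_0\in V$,*

$$
\int_1^\infty\frac{r\,dr}{\log\bigl(e+\mu(B(x_0,r))\bigr)}=\infty, \tag{2}
$$

*then the graph is stochastically complete.*

This contains Folz's criterion as stated and proved by Huang [8, §0.4]. There the graph is also assumed connected and locally finite, $d$ is a metric, and the denominator is $\log\mu(B(x_0,r))$. The two denominators are comparable for large $r$ if $\mu(V)>1$, and (2) holds automatically if $\mu(V)\le1$.

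### Previous proofs

The integral test is due to Grigor'yan [3] for manifolds and to Sturm [13] for strongly local Dirichlet forms. For graphs, the following proofs are known.

- **Folz [2]** gave the first proof. He compared the random walk with a diffusion on a metric graph and applied Sturm's theorem.
- **Huang [8]** gave two analytic proofs of the comparison with a metric graph. The criterion then follows from Sturm's theorem and a theorem of [5] on removing long jumps.
- **Huang, Keller and Schmidt [9]** allowed pseudometrics and removed local finiteness. They subdivide edges and prove a uniqueness class theorem for the heat equation on the refined graph.
- **Gu, Hao, Huang and Sun [6]** decomposed the current of a resolvent into paths. For intrinsic path metrics on locally finite graphs, they showed that volume can be replaced by capacity.
- **Ding, Huang, Liu and Zhou [1]** extended the capacity criterion to regular Dirichlet forms without killing.

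The last proof is the simplest I know of. Part of its length comes from its generality, but on a graph it still has five components:

1. a perturbation theorem that removes long jumps (Proposition 4.1);
2. a flux bound for truncated resolvents, proved with equilibrium potentials (Lemmas 3.1 and 3.2);
3. a logarithmic energy estimate and a weighted Cauchy–Schwarz inequality that replaces the chain rule (Lemma 3.3);
4. an averaging inequality for a family of cutoffs (Lemma 3.5);
5. a comparison of capacity with volume (Lemma 4.3).

### What is new

Theorem 1 is known. The contribution is its proof, and specifically Lemma 2, an elementary inequality on a single finite ball.

The idea is to subtract a concave radial cutoff from a function whose Laplacian is bounded below, and to average that Laplacian over the level sets of the difference. The averaging replaces $\mu$ by a measure whose volume growth is at most the *logarithm* of that of $\mu$. The cutoff computation behind the recurrence test $\int^\infty r\,dr/\mu(B_r)=\infty$ then finishes the proof.

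The argument needs no auxiliary space, heat equation estimate, iteration over scales, capacity, or substitute for the chain rule. Long jumps cost one line. Section 2 is the entire proof, and it uses no result from the papers above.

Several ingredients are classical. Working near the supremum of a function is the viewpoint of the weak Omori–Yau principle [12, 7]. The cutoff is of the kind used in volume tests for recurrence; see [4]. The idea of discarding long jumps is taken from [5].

The auxiliary results of [8] on metric graphs and strongly local forms are bypassed rather than reproved. I also make no claim about the general Dirichlet forms treated in [1].

## 2. The proof

**Lemma 2.** *Let $d$ be a pseudometric with finite balls such that*

$$
\sum_y\omega(x,y)\,d(x,y)^2\le\mu(x)\qquad\text{for all }x\in V. \tag{3}
$$

*Fix $o\in V$ and $R,\lambda>0$, and write $B_r=B(o,r)$. Let $u\le1$ be a bounded function with $u(o)>0$ and $Lu\ge\lambda$ on $U=\{x\in B_R:u(x)>0\}$. Then*

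$$
I:=\int_0^R\frac{r\,dr}{f(r)}\le\frac1{2\lambda u(o)},
\qquad\text{where}\quad f(r)=1+\log\frac{\mu(U\cap B_r)}{\mu(o)}.
$$

*Proof.* For $s\ge0$, define

$$
\psi(s)=\frac1I\int_0^R\frac{\min\{r,s\}}{f(r)}\,dr,
\qquad\text{so that}\qquad
\psi'(s)=\frac1I\int_s^R\frac{dr}{f(r)}\quad(s\le R).
$$

The function $\psi$ is $C^1$, nondecreasing and concave, with $\psi(0)=0$ and $\psi=1$ on $[R,\infty)$. Put $\rho=d(o,\cdot)$ and

$$
w=u-\psi\circ\rho,\qquad
m(x)=\mu\bigl(\{o\}\cup\{z\in U:w(z)\ge w(x)\}\bigr).
$$

*Step 1: average over level sets.* Let $0<t\le u(o)$. The set $A=\{w\ge t\}$ contains $o$. It lies in $U$, because $w\le u$ everywhere and $w\le0$ outside $B_R$. Hence $A$ is finite, and $m(x)\le\mu(A)$ for $x\in A$.

Average the inequality $Lu\ge\lambda$ over $A$. The edges inside $A$ cancel by symmetry, so

$$
\begin{aligned}
\lambda&\le\frac1{\mu(A)}\sum_{x\in A}\sum_{y\notin A}\omega(x,y)\bigl(u(y)-u(x)\bigr)\\
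&\le\sum_{x\in U}\sum_{y\in V}\frac{\omega(x,y)}{m(x)}\bigl(u(y)-u(x)\bigr)_+\,\mathbf 1_{\{w(y)<t\le w(x)\}}.
\end{aligned}
$$

Integrating over $t\in(0,u(o)]$ gives

$$
\lambda u(o)\le\sum_{x\in U}\sum_{y\in V}\frac{\omega(x,y)}{m(x)}\bigl(u(y)-u(x)\bigr)_+\bigl(w(x)-w(y)\bigr)_+ .
$$

By concavity, the differences $a=u(y)-u(x)$ and $b=w(x)-w(y)$ satisfy

$$
a+b=\psi(\rho(y))-\psi(\rho(x))\le\psi'(\rho(x))\bigl(\rho(y)-\rho(x)\bigr)\le\psi'(\rho(x))\,d(x,y).
$$

Since $4a_+b_+\le(a+b)_+^2$, condition (3) yields

$$
4\lambda u(o)\le\sum_{x\in U}\frac{\mu(x)}{m(x)}\,\psi'(\rho(x))^2. \tag{4}
$$

*Step 2: a harmonic sum.* List $U\cap B_r$ as $z_0=o,z_1,\dots,z_n$ with $w(z_1)\ge\dots\ge w(z_n)$. Put $s_k=\mu(z_0)+\dots+\mu(z_k)$. Then $m(z_k)\ge s_k$, so

$$
\sum_{x\in U\cap B_r}\frac{\mu(x)}{m(x)}
\le1+\sum_{k=1}^n\frac{s_k-s_{k-1}}{s_k}
\le1+\log\frac{s_n}{s_0}=f(r). \tag{5}
$$

*Step 3: integrate.* We have $\psi'(R)=0$, and $\psi'$ is Lipschitz with $\psi''=-1/(If)$ almost everywhere on $(0,R)$. Therefore

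$$
\psi'(s)^2=\frac2I\int_s^R\frac{\psi'(r)}{f(r)}\,dr\qquad(0\le s\le R).
$$

Insert this in (4) and use (5):

$$
4\lambda u(o)\le\frac2I\int_0^R\frac{\psi'(r)}{f(r)}\sum_{x\in U\cap B_r}\frac{\mu(x)}{m(x)}\,dr
\le\frac2I\int_0^R\psi'(r)\,dr=\frac2I.\qquad\square
$$

**Proof of Theorem 1.** Suppose that the graph is stochastically incomplete. Then there is a function $h$ with

$$
Lh=h,\qquad h\ge0,\qquad\sup h=1.
$$

This is standard [11], and we recall the reason. Let $G=\int_0^\infty e^{-t}P_t\,dt$ be the resolvent. For finite $K\subset V$, testing the resolvent equation against point masses gives $(1-L)G\mathbf 1_K=\mathbf 1_K$. Letting $K\uparrow V$ gives $(1-L)G1=1$ by dominated convergence. Thus $h=1-G1$ is bounded and nonnegative, and $Lh=h$. It is nonzero because $P_t1$ is nonincreasing in $t$ and not identically $1$. Divide it by its supremum.

Let $L_0$ be the operator obtained from $L$ by deleting all edges with $d(x,y)>c_0$. By (1), the remaining weights satisfy (3), and the deleted edges at $x$ have total weight at most $c_0^{-2}\mu(x)$. Hence

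$$
L_0h\ge h-c_0^{-2}(1-h).
$$

So there is $\theta\in(0,1)$ such that $L_0h\ge\frac12$ on the nonempty set $\Omega=\{h>\theta\}$. Choose $o\in\Omega$. Apply Lemma 2 to $L_0$ with $u=h-\theta$ and $\lambda=\frac12$, and let $R\to\infty$:

$$
\int_0^\infty\frac{r\,dr}{1+\log\bigl(\mu(\Omega\cap B(o,r))/\mu(o)\bigr)}\le\frac1{h(o)-\theta}<\infty. \tag{6}
$$

For $r\ge d(o,x_0)$ we have $B(o,r)\subset B(x_0,2r)$. The denominator in (6) is then at most a constant times $\log\bigl(e+\mu(B(x_0,2r))\bigr)$. This contradicts (2). $\square$

## 3. Two by-products

Neither result in this section is needed for Theorem 1.

### The capacity criterion

For finite $K\subset V$, let

$$
\operatorname{Cap}(K)=\inf\{\mathcal E(\eta,\eta):\eta\text{ finitely supported},\ \eta\ge1\text{ on }K\}.
$$

The following criterion is due to [6, Theorem 1.1] and [1, Theorem 4.4]. It follows from (6) and the usual Caccioppoli inequality, because (6) involves only the measure of the part of each ball that lies in $\Omega$.

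**Corollary 3.** *Theorem 1 remains true with $\operatorname{Cap}(B(x_0,r))$ in place of $\mu(B(x_0,r))$.*

*Proof.* Suppose that the graph is stochastically incomplete, and take $h,\theta,\Omega$ as above. The derivation of (6) did not use (2). For finitely supported $\eta$, summation by parts gives

$$
\sum_x\eta^2h^2\mu=\sum_x\eta^2h\,(Lh)\,\mu
=-\frac12\sum_{x,y}\omega(x,y)\bigl(h(x)-h(y)\bigr)\bigl(\eta(x)^2h(x)-\eta(y)^2h(y)\bigr).
$$

All sums converge absolutely. For $a,b\in[0,1]$ and real $p,q$,

$$
-(a-b)(p^2a-q^2b)=ab(p-q)^2-(pa-qb)^2\le(p-q)^2.
$$

Hence $\sum_x\eta^2h^2\mu\le\mathcal E(\eta,\eta)$. It follows that $\mu(\Omega\cap K)\le\theta^{-2}\operatorname{Cap}(K)$ for every finite $K$.

For $r\ge d(o,x_0)$, the denominator in (6) is therefore at most a constant times $\log\bigl(e+\operatorname{Cap}(B(x_0,2r))\bigr)$. This contradicts the hypothesis. $\square$

### Mean exit times

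Lemma 2 also shows that Grigor'yan's integral bounds the mean time needed to leave a ball from below, with no restriction on the jump size. I have not seen this inequality stated. Related almost sure bounds on the escape rate are proved in [10].

**Corollary 4.** *Let the graph be infinite and connected, and let $d$ satisfy (3) and have finite balls. Let $\tau_R$ be the exit time from $B(o,R)$ of the Markov chain with jump rates $\omega(x,y)/\mu(x)$. Then*

$$
\mathbb E_o\tau_R\ge\frac12\int_0^R\frac{r\,dr}{1+\log\bigl(\mu(B(o,r))/\mu(o)\bigr)}.
$$

*Proof.* The function $T(x)=\mathbb E_x\tau_R$ vanishes outside the finite set $B(o,R)$. On that set it is finite and positive, and conditioning on the first jump gives $LT=-1$. Apply Lemma 2 with

$$
u=1-\frac{T}{2T(o)},\qquad\lambda=\frac1{2T(o)}.
$$

Since $u(o)=\frac12$, we obtain $I\le2T(o)$. Finally, $\mu(U\cap B_r)\le\mu(B_r)$. $\square$
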